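\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\Ren}{\mathcal{R}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\RGO}{\mathsf{R}}
\newcommand{\tRGO}{\widetilde{\mathsf{R}}}
\newcommand{\Alg}{\mathtt{Alg}}
\newcommand{\deq}{\coloneqq}
\newcommand{\mmid}{\,\|\,}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\prox}{prox}

\title{A Short Proof of the Fisher Information Bound\\ for Non-Log-Concave Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

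\begin{document}
\maketitle

\begin{abstract}
Chewi and Wibisono reduced sampling from a log-smooth distribution in relative Fisher information to high-accuracy log-concave sampling. Their reduction runs the proximal sampler with a smoothed, approximate restricted Gaussian oracle. We give a short, self-contained proof of their theorem, for the same algorithm and parameters. The proof writes the score of an iterate as a conditional expectation and bounds it by two applications of one elementary entropy inequality. It also yields a stronger statement: the log-concave sampler only has to be accurate in KL divergence, and the initial R\'enyi divergence plays no role. This closes the gap between their reduction and its converse.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

How quickly can a sampler reach approximate stationarity for $\pi \propto \exp(-f)$ on $\R^d$, if $f$ is $L$-smooth but not convex? Following~\cite{BCESZ22}, we call a distribution $\rho$ approximately stationary when
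\[
 \FI(\rho\mmid\pi) \deq \E_\rho\Bigl\|\nabla\log\frac{\rho}{\pi}\Bigr\|^2 \le \varepsilon^2\,.
\]
Chewi and Wibisono~\cite[Theorem~2]{CW26} proved that $O(L\,\KL_0/\varepsilon^2)$ steps of the proximal sampler suffice, where $\KL_0$ is the initial KL divergence. Each step makes one call to a sampler for a well-conditioned log-concave distribution and adds a little Gaussian noise to the result. In view of the lower bound of~\cite{CGLL23}, the dependence on $\varepsilon$ is nearly optimal in high dimension.

Their proof first treats the ideal chain, by differentiating the Fisher information along the heat flow and its time reversal. It then compares each inexact step with an ideal one. The comparison is delicate, because neither $\KL$ nor $\FI$ obeys a triangle inequality. It requires tail bounds for the scores of the iterates, hence control of a R\'enyi divergence along the chain, hence a R\'enyi analysis of the added noise. In total it uses eight lemmas, together with results from~\cite{CCSW22,CGLL23,AC24a,CKMM25,Wib26}, among others. We know of no other proof. This leads us to ask:
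\begin{center}
\emph{Can the inexact chain be analyzed directly, using only the KL divergence?}
\end{center}

\subsection{Contributions}

We show that it can. If the inner sampler has KL error $\delta^2$ and the added noise has variance $t$, then after $K$ steps the law $\widehat\pi$ of the output satisfies
\begin{equation*}
 \FI(\widehat\pi\mmid\pi) \le \frac{12L\,\KL_0}{K} + \Bigl(30L+\frac6t\Bigr)\,\delta^2 + 9L^2dt\,;
\end{equation*}
see Theorem~\ref{thm:main}. Substituting the parameters recovers~\cite[Theorem~2]{CW26} in full. The complete proof is in Appendix~\ref{app:proofs}. It consists of two lemmas and a telescoping sum, and it relies only on the textbook facts listed in Appendix~\ref{app:notation}. It does not analyze the ideal chain, and it needs no continuous-time interpolation, tail bounds for the iterates, or R\'enyi estimates.

The bound also removes two requirements of~\cite{CW26}: that the inner sampler be accurate in the R\'enyi divergence $\Ren_3$, and that the initial $\Ren_2$ divergence be finite. As a result, the reduction and its converse become an equivalence (Corollary~\ref{cor:equiv}).

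\subsection{An analogy with optimization}\label{ssec:analogy}

The argument imitates the usual analysis of an inexact proximal point step. Suppose that $w$ nearly minimizes $f+\frac1{2h}\,\|\cdot-y\|^2$, and that $x$ is a small perturbation of $w$. Then
\[
 \nabla f(x) = \Bigl(\nabla f(w)+\frac{w-y}{h}\Bigr) + \frac{y-w}{h} + \bigl(\nabla f(x)-\nabla f(w)\bigr)\,.
\]
The first term is the gradient of the subproblem. It is small because $\|\nabla F\|^2\le 2\beta\,(F-\inf F)$ for any $\beta$-smooth $F$. The second term is paid for by the decrease in $f$, and the third is small by smoothness. We split the relative score $\nabla\log(\rho/\pi)$ in the same way. An entropic form of the inequality $\|\nabla F\|^2\le 2\beta\,(F-\inf F)$ then handles both of the first two terms.

\subsection{Additional related work}\label{ssec:related}

The proximal sampler is due to~\cite{LST21}; see also~\cite{CCSW22,Wib26}. The smoothed version studied here, and the restart argument in Corollary~\ref{cor:equiv}, are from~\cite{CW26}. Adding Gaussian noise to obtain a Fisher information guarantee was proposed in~\cite[Lemma~12]{CGLL23}, under a $\chi^2$ hypothesis. Telescoping the KL divergence and averaging the iterates follows~\cite{BCESZ22}. The reduction of~\cite{CW26} has since been applied with a faster inner sampler in~\cite{CCRZ26}.

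Our two tools are also known. One is Tweedie's formula~\cite{Efr11}. The other, Lemma~\ref{lem:grad}, is a conditional form of the gradient-entropy inequality studied in~\cite{Wan14,AC24b}. In the Gaussian case it amounts to the reverse log-Sobolev inequality for the heat semigroup~\cite[Chapter~5]{BGL14}. We prove it by the translation argument used to show that a Lipschitz score is sub-Gaussian; for that fact, see~\cite{Neg22,AC24b,CKMM25}. Our contribution is the decomposition of the score, together with the choice of the two reference densities to which the inequality is applied.

\section{A review of the proximal sampler}

From now on we write $\pi^X\propto\exp(-f)$ for the target. Let $\varphi_s$ be the density of $\N(0,sI)$, and let $\Q^s$ be the Gaussian channel $\rho\Q^s\deq\rho*\varphi_s$. Fix a step size $h>0$ and put $\pi^Y\deq\pi^X\Q^h$. The proximal sampler is the Gibbs sampler for the joint density $\pi^X(x)\,\varphi_h(y-x)$. Its forward step applies $\Q^h$. Its backward step applies the \emph{restricted Gaussian oracle} (RGO),
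\begin{equation}\label{eq:rgo}
 \RGO_y(x) \deq \frac{\pi^X(x)\,\varphi_h(y-x)}{\pi^Y(y)} \propto_x \exp\Bigl(-f(x)-\frac{\|x-y\|^2}{2h}\Bigr)\,.
\end{equation}
The smoothed version replaces $\RGO$ by an approximation $\tRGO$ and then applies $\Q^t$. One iteration therefore maps $\rho^X$ to $\rho^X_+$, where
\begin{equation}\label{eq:step}
 \rho^Y\deq\rho^X\Q^h\,,\qquad \rho_+^X\deq\rho^Y\tRGO\,\Q^t\,.
\end{equation}

\section{Guarantees for the smoothed proximal sampler}

\subsection{Main result}

\begin{assumption}\label{ass:sampler}
We are given a sampler $\Alg$ whose inputs are an accuracy $\delta>0$ and a $1$-strongly log-concave, $3$-log-smooth distribution $\nu$ with mode $0$. The law $\widehat\nu$ of its output satisfies $\KL(\widehat\nu\mmid\nu)\le\delta^2$.
\end{assumption}

Assumption~1 of~\cite{CW26} asks for $\Ren_3(\widehat\nu\mmid\nu)\le\delta^2$. It implies ours, since $\KL\le\Ren_3$.

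When $h=1/(2L)$, the potential of $\RGO_y$ has Hessian between $LI$ and $3LI$, and its minimizer is $\prox_{f/(2L)}(y)$. Hence the distribution $\nu_k$ in Algorithm~\ref{alg:main} is a valid input to $\Alg$.

\begin{algorithm}[ht]
\caption{Smoothed proximal sampler~\cite[Algorithm~1]{CW26}}\label{alg:main}
\begin{algorithmic}[1]
\Require $X_0\sim\rho_0^X$, an integer $K\ge1$, and $\delta,t>0$. The step size is $h=1/(2L)$.
\For{$k=0,\dots,K-1$}
 \State Draw $Y_k\sim\N(X_k,hI)$ and set $m_k\gets\prox_{f/(2L)}(Y_k)$.
 \State Draw $U_k$ by calling $\Alg$ with accuracy $\delta$ on $\nu_k(u)\propto\RGO_{Y_k}(m_k+u/\sqrt L)$.
 \State Set $W_k\gets m_k+U_k/\sqrt L$ and draw $X_{k+1}\sim\N(W_k,tI)$.
\EndFor
\State \Return $X_J$, for an independent uniform index $J\in\{1,\dots,K\}$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $\pi^X$ be $L$-log-smooth, let $\KL_0\deq\KL(\rho_0^X\mmid\pi^X)<\infty$, and suppose that Assumption~\ref{ass:sampler} holds. Algorithm~\ref{alg:main} makes $K$ calls to each of $\prox_{f/(2L)}$ and $\Alg$, and the law $\widehat\pi^X$ of its output satisfies
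\begin{equation}\label{eq:main}
 \FI(\widehat\pi^X\mmid\pi^X) \le \frac{12L\,\KL_0}{K} + \Bigl(30L+\frac6t\Bigr)\,\delta^2 + 9L^2dt\,.
\end{equation}
In particular, given $\varepsilon>0$, set $K\deq\max\{1,\lceil24L\,\KL_0/\varepsilon^2\rceil\}$ and $r\deq\min\{1,\varepsilon^2/L\}$. Then $\FI(\widehat\pi^X\mmid\pi^X)\le\varepsilon^2$ in each of the following cases:
\begin{enumerate}
 \item[\textup{(a)}] $t\asymp(\delta^2+d\sqrt\delta)^{1/4}/L$ and $\delta\le c\,r^8/d^{10}$, where $c>0$ depends only on the constants in $\asymp$;
 \item[\textup{(b)}] $t=\delta/(L\sqrt d)$ and $\delta\le r/(90\sqrt d)$.
\end{enumerate}
\end{theorem}

Section~\ref{ssec:outline} outlines the proof, and Appendix~\ref{app:proofs} gives it in full.

Case (a) gives~\cite[Theorem~2]{CW26}. That theorem has the same smoothing variance, $O(L\,\KL_0/\varepsilon^2)$ calls (rounded up, as the algorithm takes at least one step), and accuracy $\delta=\poly(1/\Delta_0,\varepsilon^2/L,1/d)$ with $\Delta_0\deq\Ren_2(\rho_0^X\mmid\pi^X)$. Here $\delta$ need not depend on $\Delta_0$, which may even be infinite. Case (b) optimizes $t$ and allows a much larger $\delta$.

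\subsection{Converse reduction}

As Chewi and Wibisono point out, their converse~\cite[Theorem~3]{CW26} does not exactly invert their reduction. It produces a $\KL$ sampler rather than an $\Ren_3$ sampler, and it assumes that the Fisher information algorithm preserves an $\Ren_2$ bound. With Theorem~\ref{thm:main}, neither issue arises.

In the following statement, a query to an $L$-smooth potential $f$ evaluates $f$, $\nabla f$, or $\prox_{sf}$ for some $0<s\le1/(2L)$. Queries are counted in expectation. The proof is in Appendix~\ref{app:converse}.

\begin{corollary}\label{cor:equiv}
For each $\gamma\ge0$, the following are equivalent.
\begin{enumerate}
 \item[\textup{(i)}] Assumption~\ref{ass:sampler} holds for a sampler making $O(d^\gamma\polylog(d,1/\delta))$ queries.
 \item[\textup{(ii)}] There is an algorithm which, given an $L$-log-smooth $\pi$, one sample from $\rho_0$, and a number $D\ge\KL(\rho_0\mmid\pi)$, achieves $\FI(\cdot\mmid\pi)\le\varepsilon^2$ with $O((1+LD/\varepsilon^2)\,d^\gamma\polylog(d,L/\varepsilon^2))$ queries.
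\end{enumerate}
\end{corollary}

\subsection{Proof outline of Theorem~\ref{thm:main}}\label{ssec:outline}

The score of a density $q$ with respect to one variable has conditional mean zero given the others. The first lemma, proved in Appendix~\ref{app:grad}, says that this remains nearly true under any law close to $q$ in KL divergence.

\begin{lemma}\label{lem:grad}
Let $q=\exp(-V)$ be a positive probability density on $\R^d\times\R^m$. Suppose that $V$ is twice differentiable in its first argument, with $\nabla_1^2V\preceq\beta I$ for some $\beta>0$. If $(\xi,\zeta)\sim p$ and $\KL(p\mmid q)<\infty$, then $G\deq\nabla_1V(\xi,\zeta)$ is integrable and
\[
 \E\bigl\|\E[G\mid\zeta]\bigr\|^2\le2\beta\,\KL(p\mmid q)\,.
\]
\end{lemma}

We take $p$ to be the joint law of the points $(Y_k,W_k,X_{k+1})$ drawn in one iteration, and we use two choices of $q$. The first generates the triple forward from $Y_k$, using the exact RGO. Its divergence from $p$ is at most $\delta^2$. The second generates the triple backward from $X_{k+1}$, using Gaussian increments. Its divergence from $p$ is at most the decrease in $\KL(\cdot\mmid\pi^X)$ over the iteration, plus a small error. The scores of these two densities play the roles of the first two terms in Section~\ref{ssec:analogy}. This gives the following one-step bound, proved in Appendix~\ref{app:step}, which telescopes to~\eqref{eq:main}.

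\begin{lemma}\label{lem:step}
Let $\pi^X$ be $L$-log-smooth, $h=1/(2L)$, and $t>0$. Suppose that $\KL(\tRGO_y\mmid\RGO_y)\le\delta^2$ for all $y$, and that $\KL(\rho^X\mmid\pi^X)<\infty$. Then $\rho^X_+$ in~\eqref{eq:step} satisfies $\KL(\rho_+^X\mmid\pi^X)<\infty$ and
\[
 \FI(\rho_+^X\mmid\pi^X)\le 12L\,\bigl(\KL(\rho^X\mmid\pi^X)-\KL(\rho_+^X\mmid\pi^X)\bigr)+\Bigl(30L+\frac6t\Bigr)\,\delta^2+9L^2dt\,.
\]
\end{lemma}

\section{Conclusion}

The smoothed proximal sampler satisfies a descent inequality of its own, whose error depends only on the KL accuracy of the inner sampler and on the smoothing variance. This suffices for the main theorem of~\cite{CW26} and makes their reduction reversible. A natural next question concerns the samplers of~\cite{Ope26,GYHLTC26}, which have subpolynomial dimension dependence. Their guarantees are stated in total variation, so Theorem~\ref{thm:main} does not apply to them directly.

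\appendix

\section{Notation and definitions}\label{app:notation}

A function $f$ is $L$-smooth if it is twice differentiable with $-LI\preceq\nabla^2f\preceq LI$. In that case $\pi\propto\exp(-f)$ is called $L$-log-smooth. It is $\alpha$-strongly log-concave if $\nabla^2f\succeq\alpha I$. We write $\prox_{sf}(y)$ for the minimizer of $f+\frac1{2s}\,\|\cdot-y\|^2$. The notation $a\asymp b$ means $c_1b\le a\le c_2b$ for constants $c_1,c_2>0$, and $\polylog(a,b)$ is a fixed power of $\log(2+a+b)$.

We identify distributions with their densities. We set $\KL(p\mmid q)\deq\E_p\log(p/q)$ and, for $s>1$, $\Ren_s(p\mmid q)\deq\frac1{s-1}\log\E_p[(p/q)^{s-1}]$. Jensen's inequality gives $\KL\le\Ren_s$. The proof of Theorem~\ref{thm:main} uses the following standard facts.
\begin{itemize}
 \item The KL divergence is non-negative, and the negative part of $\log(p/q)$ is $p$-integrable, being at most $q/p$.
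 \item \emph{Data processing.} Applying the same channel to $p$ and $q$ does not increase $\KL(p\mmid q)$.
 \item \emph{Donsker--Varadhan.} If $g$ is non-negative or $p$-integrable, then $\E_p\,g\le\KL(p\mmid q)+\log\E_q\,e^g$.
 \item \emph{Convexity.} The map $\rho\mapsto\FI(\rho\mmid\pi)=\int\|\nabla\rho+\rho\nabla f\|^2/\rho$ is convex, because $(a,b)\mapsto\|b\|^2/a$ is convex on $(0,\infty)\times\R^d$.
\end{itemize}

\section{Proofs for the smoothed proximal sampler}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:grad}}\label{app:grad}

\begin{proof}
For a measurable $v\colon\R^m\to\R^d$, put $g_v(a,b)\deq\langle v(b),\nabla_1V(a,b)\rangle-\frac\beta2\,\|v(b)\|^2$. Taylor's theorem gives $V(a-v(b),b)\le V(a,b)-g_v(a,b)$. Therefore
\begin{equation}\label{eq:mgf}
 \E_q\,e^{g_v}\le\iint q(a-v(b),b)\,\mathrm da\,\mathrm db=1\,.
\end{equation}
Taking $v\equiv\pm e_i$, the signed coordinate vectors, shows that $\E_q\exp|\langle e_i,\nabla_1V\rangle|\le2e^{\beta/2}$. By Donsker--Varadhan, each coordinate of $G$ is integrable.

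Let $\bar G(\zeta)\deq\E[G\mid\zeta]$, and choose the bounded function $v=\beta^{-1}\,\bar G\,\mathbf 1_{\{\|\bar G\|\le n\}}$. Donsker--Varadhan and~\eqref{eq:mgf} give
\[
 \frac1{2\beta}\,\E\bigl[\|\bar G(\zeta)\|^2\,\mathbf 1_{\{\|\bar G(\zeta)\|\le n\}}\bigr]=\E_p\,g_v\le\KL(p\mmid q)\,.
\]
Let $n\to\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}\label{app:step}

\begin{proof}
Draw $Y\sim\rho^Y$, then $W\sim\tRGO_Y$, and set $X\deq W+\sqrt t\,Z$ with an independent $Z\sim\N(0,I)$. Then $X\sim\rho_+^X$, and $(Y,W,X)$ has density
\[
 p(y,w,x)=\rho^Y(y)\,\tRGO_y(w)\,\varphi_t(x-w)\,.
\]
Since $\nabla\varphi_t$ is bounded, we may differentiate $\rho_+^X(x)=\E\,\varphi_t(x-W)$ under the expectation. This gives Tweedie's formula, $\nabla\log\rho_+^X(X)=\E[(W-X)/t\mid X]$. Adding $\nabla f(X)$,
\begin{equation}\label{eq:split}
 \nabla\log\frac{\rho_+^X}{\pi^X}(X)=\E[A+B+C\mid X]\,,
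\end{equation}
where
\[
 A\deq\nabla f(W)+\frac{W-Y}h+\frac{W-X}t\,,\qquad B\deq\frac{Y-W}h\,,\qquad C\deq\nabla f(X)-\nabla f(W)\,.
\]
We bound the three terms in turn. The same steps show that each is integrable.

\begin{enumerate}
\item \textbf{The term $A$.} Consider the positive probability density
\[
 q_A(y,w,x)\deq\rho^Y(y)\,\RGO_y(w)\,\varphi_t(x-w)\,.
\]
By~\eqref{eq:rgo}, we have $A=-\nabla_w\log q_A(Y,W,X)$ and $-\nabla_w^2\log q_A\preceq(3L+1/t)\,I$. Moreover, $\KL(p\mmid q_A)=\E\,\KL(\tRGO_Y\mmid\RGO_Y)\le\delta^2$. Lemma~\ref{lem:grad}, with $\xi=W$ and $\zeta=(Y,X)$, yields
\begin{equation}\label{eq:A}
 \E\bigl\|\E[A\mid Y,X]\bigr\|^2\le\Bigl(6L+\frac2t\Bigr)\,\delta^2\,.
\end{equation}

\item \textbf{The term $B$.} Consider the positive probability density
\[
 q_B(y,w,x)\deq\rho_+^X(x)\,\varphi_t(w-x)\,\varphi_h(y-w)\,.
\]
Now $B=-\nabla_y\log q_B(Y,W,X)$ and $-\nabla_y^2\log q_B=2LI$. In the ratio $p/q_B$ the factors $\varphi_t$ cancel, and $\varphi_h(y-w)=\RGO_y(w)\,\pi^Y(y)/\pi^X(w)$ by~\eqref{eq:rgo}. Hence, almost surely,
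\[
 \log\frac p{q_B}(Y,W,X)+\log\frac{\rho_+^X}{\pi^X}(X)
 =\log\frac{\rho^Y}{\pi^Y}(Y)+\log\frac{\tRGO_Y}{\RGO_Y}(W)+f(X)-f(W)\,.
\]
Both terms on the left have integrable negative parts. We may therefore take expectations by integrating first over $Z$ and then over $(Y,W)$. For every fixed $w$, smoothness gives
\[
 \E[f(w+\sqrt t\,Z)-f(w)]\le\E\Bigl[\sqrt t\,\langle\nabla f(w),Z\rangle+\frac{Lt}2\,\|Z\|^2\Bigr]=\frac{Ldt}2\,.
\]
It follows that
\[
 \KL(p\mmid q_B)+\KL(\rho_+^X\mmid\pi^X)\le\KL(\rho^Y\mmid\pi^Y)+\delta^2+\frac{Ldt}2\,.
\]
By data processing, $\KL(\rho^Y\mmid\pi^Y)\le\KL(\rho^X\mmid\pi^X)$. In particular, both divergences on the left are finite. Lemma~\ref{lem:grad}, with $\xi=Y$ and $\zeta=(W,X)$, yields
\begin{equation}\label{eq:B}
 \E\bigl\|\E[B\mid W,X]\bigr\|^2\le4L\,\Bigl(\KL(\rho^X\mmid\pi^X)-\KL(\rho_+^X\mmid\pi^X)+\delta^2+\frac{Ldt}2\Bigr)\,.
\end{equation}

\item \textbf{The term $C$.} Since $\nabla f$ is $L$-Lipschitz,
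\begin{equation}\label{eq:C}
 \E\|C\|^2\le L^2\,\E\|X-W\|^2=L^2dt\,.
\end{equation}
\end{enumerate}

By~\eqref{eq:split}, the tower property, and Jensen's inequality,
\[
 \FI(\rho_+^X\mmid\pi^X)\le3\,\E\bigl\|\E[A\mid Y,X]\bigr\|^2+3\,\E\bigl\|\E[B\mid W,X]\bigr\|^2+3\,\E\|C\|^2\,.
\]
Substituting \eqref{eq:A}, \eqref{eq:B}, and \eqref{eq:C} proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\rho_k^X$ be the law of $X_k$, and let $\tRGO_y$ be the law of $W_k$ given $Y_k=y$. The map $u\mapsto m_k+u/\sqrt L$ sends $\nu_k$ to $\RGO_{Y_k}$ and $U_k$ to $W_k$. So Assumption~\ref{ass:sampler} and data processing give $\KL(\tRGO_y\mmid\RGO_y)\le\delta^2$ for all $y$.

By induction, each $\KL(\rho_k^X\mmid\pi^X)$ is finite and Lemma~\ref{lem:step} applies at every iteration. Average its conclusion over $k=0,\dots,K-1$. The KL terms telescope, and their sum is at most $\KL_0$. Since $\widehat\pi^X=\frac1K\sum_{k=1}^K\rho_k^X$, convexity of $\FI$ gives~\eqref{eq:main}.

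With the stated $K$, the first term in~\eqref{eq:main} is at most $\varepsilon^2/2$. It remains to show that $\mathcal E\deq(30L+6/t)\,\delta^2+9L^2dt$ is at most $Lr/2$, since $Lr\le\varepsilon^2$.

In case (a), write $c_1\le Lt/(\delta^2+d\sqrt\delta)^{1/4}\le c_2$. For $\delta\le1$, this implies $c_1\delta^{1/8}\le Lt\le2c_2\,d^{1/4}\delta^{1/8}$. Hence $\mathcal E\le ML\,d^{5/4}\delta^{1/8}$ with $M\deq30+6/c_1+18c_2$, and $c\deq(2M)^{-8}$ suffices.

In case (b), $\mathcal E=30L\delta^2+15L\sqrt d\,\delta\le45L\sqrt d\,\delta\le Lr/2$.
\end{proof}

\section{Proof of Corollary~\ref{cor:equiv}}\label{app:converse}

\begin{proof}
Assume (i). Up to translation and scaling, the potential of $\nu_k$ is $f+L\,\|\cdot-Y_k\|^2$. A query to it can be answered with one query to $f$. For a proximal query, this follows by combining the two quadratic terms into one, whose step size is at most $1/(2L)$. Now (ii) follows from Theorem~\ref{thm:main}(b), with $\delta=r/(90\sqrt d)$ and with $D$ in place of $\KL_0$ in the choice of $K$.

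Assume (ii). We use the restart scheme of~\cite[Theorem~3]{CW26}. Let $\nu\propto\exp(-V)$ be as in Assumption~\ref{ass:sampler}, and start from $\mu_0\deq\N(0,I/3)$. Since $\frac12\|x\|^2\le V(x)-V(0)\le\frac32\|x\|^2$, we have $\mu_0/\nu\le3^{d/2}$, and so $\KL(\mu_0\mmid\nu)\le d$.

Given a sample from $\mu_j$ with $\KL(\mu_j\mmid\nu)\le2^{-j}d$, run the algorithm in (ii) with $L=3$ and $D=\varepsilon^2=2^{-j}d$. Call the law of its output $\mu_{j+1}$. Every $1$-strongly log-concave $\nu$ satisfies the log-Sobolev inequality $\KL(\cdot\mmid\nu)\le\frac12\,\FI(\cdot\mmid\nu)$~\cite[Corollary~5.7.2]{BGL14}. Thus $\KL(\mu_{j+1}\mmid\nu)\le2^{-j-1}d$. Stop at the first $j$ with $2^{-j}d\le\delta^2$. There are $O(\log(2+d/\delta^2))$ rounds, and each makes $O(d^\gamma\polylog(d,1/\delta))$ queries. This proves (i).
\end{proof}

\end{document}
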